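\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\begin{document}
\title{\bf\Large Back Reaction and the Order of the Vector Condensation Induced by a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the magnetically induced vortex lattice of the Einstein--Maxwell--complex vector model in $AdS_4$ to fourth order in the condensate. At vanishing charge density we keep the full back reaction and prove that the combined exchange of photons and gravitons is attractive at every wave number, for every charge, magnetic moment and $m^2\ge0$. In the original model no lowest Landau level lattice can therefore appear continuously. A quartic coupling $\lambda$, normalized to one in Yang--Mills theory, restores a continuous onset above a threshold which always lies between $0$ and $5/2$. We also prove that the triangular lattice is the best Bravais lattice in a region of couplings that reaches arbitrarily strong back reaction. For the SU(2) theory the triangular lattice appears continuously when gravity is weak, but not near extremality. At finite density, in the probe limit, the original model has a continuous transition to the triangular lattice in a weak field, and the order changes as the field grows. All results are analytic.
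\end{abstract}

\tableofcontents

\section{Introduction}

In gauge/gravity duality, the ordered phases of a strongly coupled system are described by black holes with hair. A linear instability of the hairless black hole shows where a new branch of solutions begins. Whether the system actually follows that branch, and which pattern it forms, is decided by the nonlinear terms.

Charged vector fields are an interesting case because a magnetic field can make them condense. This is familiar for gluons and $W$ bosons~\cite{NO,AO} and has been proposed for $\rho$ mesons~\cite{Chernodub}. Cai, He, Li and Li~\cite{CHLL} built a holographic model of the effect from a complex vector field with arbitrary mass and magnetic moment. In the probe limit they found that the magnetic field triggers an instability even at vanishing charge density, and they constructed vortex lattices at linear order. They left open the free energy of these lattices and their back reaction.

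More is known in related theories. Ridgway and Weinberg~\cite{RW} developed the amplitude expansion for asymptotically flat magnetic black holes with weakly gravitating vector hair. For SU(2) Yang--Mills fields in AdS, the instability was found in ref.~\cite{Ammon}, lattices were compared numerically in the probe limit in ref.~\cite{Bu}, and the linear problem on the back-reacted $AdS_4$ brane was studied in ref.~\cite{Wong}. Scalar vortex lattices were constructed in refs.~\cite{MNO,Bao,DGP}. The closest work is the recent paper of Strydom~\cite{Strydom} on the SU(2) theory in $AdS_5$. He proves that in the probe limit the quartic interaction is completely monotone, so that Montgomery's theorem~\cite{Montgomery} selects the triangular lattice. With back reaction he computes the interaction numerically and finds that the transition turns first order at strong gravitational coupling. To our knowledge, neither the order of the transition nor the lattice shape has been established analytically on a back-reacted brane at finite temperature.

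In this paper we do so for the model of ref.~\cite{CHLL}, supplemented by a quartic coupling $\lambda$. The original model has $\lambda=0$ and Yang--Mills theory has $\lambda=1$. A harmonic of the condensate density with wave number $k$ enters the quartic free energy with weight $\lambda I+K(k^2)$, where $I>0$ is the contact integral and $K$ describes photon and graviton exchange. Our main result is that, at vanishing charge density,
\begin{equation}\label{main}
-\tfrac52\,I<K(k^2)<0\qquad\text{for all }k\ge0 .
\end{equation}
This holds for all $m^2\ge0$ and all charges and magnetic moments for which the instability exists, however strong the back reaction. Thus every lowest Landau level lattice of the original model branches off towards \emph{higher} temperature, with \emph{larger} free energy than the normal phase. For $\lambda\ge5/2$ the opposite always happens.

The same analysis gives a criterion, eq.~\eqref{criterion}, under which the triangular lattice is the unique best Bravais lattice with back reaction included. It also shows that the order of the transition in the $AdS_4$ SU(2) theory changes with the gravitational coupling, and that in the original model it changes along the finite density phase boundary. As usual, solutions are treated as series in the amplitude. Our statements are exact inequalities for the quartic coefficient of that series.

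Section~\ref{sec:model} defines the model. In section~\ref{sec:back} we determine the response of the metric and the gauge field and obtain the free energy. The order of the transition is the subject of section~\ref{sec:phase}, and the lattice shape that of section~\ref{sec:shape}. We conclude in section~\ref{sec:concl}. Three appendices contain supporting estimates.

\section{The holographic model}\label{sec:model}

With $16\pi G_N$ and the AdS radius set to one, the Lagrangian is
\begin{equation}\label{lag}
\mathcal L=\mathcal R+6-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12\rho^\dagger_{\mu\nu}\rho^{\mu\nu}-m^2\rho^\dagger_\mu\rho^\mu+\frac12M_{\mu\nu}F^{\mu\nu}-\frac\lambda4M_{\mu\nu}M^{\mu\nu},
\end{equation}
where $\rho_{\mu\nu}=D_\mu\rho_\nu-D_\nu\rho_\mu$, $D_\mu=\nabla_\mu-iqA_\mu$ and $M_{\mu\nu}=iq\gamma(\rho_\mu\rho_\nu^\dagger-\rho_\nu\rho_\mu^\dagger)$. We take $q,\gamma>0$ and $m^2\ge0$. The last term is the one used in ref.~\cite{RW}. The model of ref.~\cite{CHLL} is $\lambda=0$, and the SU(2) theory is $m=0$, $\gamma=\lambda=1$.

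At vanishing charge density the normal phase is the magnetic Reissner--Nordstr\"om brane. Scaling the horizon to $r=1$, it reads
\begin{equation}
\begin{gathered}
ds^2=-fdt^2+\frac{dr^2}f+r^2(dx^2+dy^2),\qquad A=Bx\,dy,\\
f=r^2-\frac{1+\beta/4}r+\frac\beta{4r^2},\qquad \beta=B^2\in(0,12).
\end{gathered}
\end{equation}
The temperature is given by $4\pi T=3-\beta/4$, so $T/\sqrt B$ decreases as $B>0$ increases. We will need the following properties, valid for $r\ge1$:
\begin{equation}\label{fprop}
f''=\frac{2f}{r^2}+\frac\beta{r^4},\qquad f\ge(r-1)^2,\qquad r^4f\ge6(r-1)^2,\qquad r^2f''\ge\frac\beta2 .
\end{equation}
The first is an identity. The next two hold because $f$ decreases with $\beta$ and equals $(r-1)^2(r^2+2r+3)/r^2$ at $\beta=12$. Finally, $r^2f''-\beta/2$ is linear in $\beta$, and it equals $2f$ at $\beta=0$ and $2[(r^2-2)^2+(r-2)^2+1]/r^2$ at $\beta=12$. In the main text, $\int$ without limits means $\int_1^\infty dr$.

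\section{Adding the condensate and its back reaction}\label{sec:back}

\subsection{The marginal mode}

The lowest Landau level mode of ref.~\cite{CHLL} can be written as
\begin{equation}\label{LLL}
\rho_\mu dx^\mu=\epsilon\,\varphi(r)\psi(x,y)\frac{dx+i\,dy}{\sqrt2},\qquad(D_x+iD_y)\psi=0 .
\end{equation}
We allow any $\psi$ with periodic density $\sigma=|\psi|^2=\sum_{\bf k}\sigma_{\bf k}e^{i{\bf k\cdot x}}$, normalized by $\sigma_0=1$. Since $\rho_{xy}=0$ and $D^\mu\rho_\mu=0$, the linear equation reduces to
\begin{equation}\label{radial}
(f\varphi')'=\Big(m^2-\frac\zeta{r^2}\Big)\varphi,\qquad\zeta=q\gamma B .
\end{equation}
The profile is regular at the horizon and decays as $r^{-\Delta}$, with $\Delta=\frac12(1+\sqrt{1+4m^2})\ge1$. The mode first becomes marginal when $\zeta$ equals
\begin{equation}\label{rayleigh}
\zeta_0(\beta)=\inf_\varphi\frac{\int(f\varphi'^2+m^2\varphi^2)}{\int\varphi^2/r^2},
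\end{equation}
and then $\varphi>0$. The function $\zeta_0$ is continuous and strictly decreasing. Hence there is a unique critical temperature $T_c>0$ if and only if $2\sqrt3\,q\gamma>\zeta_*\equiv\zeta_0(12)$. In appendix~\ref{app:onset} we show that
\begin{equation}\label{zetastar}
m^2+\tfrac43\le\zeta_*\le m^2+\tfrac32,\qquad \zeta_*=m^2+\tfrac32\quad\text{for }m^2\ge\tfrac34 .
\end{equation}
We also show there that no other static vector mode precedes~\eqref{LLL} when $(\gamma-1)qB\le m^2$. Our statements about the branch~\eqref{LLL} do not use this condition.

From now on we work at $T_c$. Equation~\eqref{radial} implies
\begin{equation}\label{P}
P'=-f'\varphi'^2-\frac{2\zeta\varphi^2}{r^3},\qquad P\equiv f\varphi'^2-\Big(m^2-\frac\zeta{r^2}\Big)\varphi^2 .
\end{equation}
Our results will be expressed through the positive functions
\begin{equation}
S(r)=\int_r^\infty\varphi'^2dr,\qquad C(r)=\int_r^\infty\frac S{r^2}dr
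\end{equation}
and the positive numbers
\begin{equation}\label{numbers}
I=\frac{\zeta^2}\beta\int\frac{\varphi^4}{r^2},\quad
J=\int\frac{(\zeta\varphi^2-\beta C)^2}{\beta r^2},\quad
G=\int\frac{fS^2}{r^2},\quad n=\int\frac{fS}{r^2},\quad \ell=\frac32+\frac\beta{24}.
\end{equation}

\subsection{Equations at second order}

Consider a metric $-N^2dt^2+H^2dr^2+R^2(dx^2+dy^2)$ and let $\mathcal B=F_{xy}/R^2$. To first order in the deviation from the normal phase, the terms quadratic in~\eqref{LLL} are
\begin{equation}\label{source}
-\sqrt{-g}\,\mathcal L_\rho=\epsilon^2\sigma\Big[\frac NH\varphi'^2+NH(m^2-q\gamma\mathcal B)\varphi^2\Big].
\end{equation}
We write the Einstein equations as $G_{\mu\nu}-3g_{\mu\nu}=T_{\mu\nu}$. Because $\rho_{xy}=0$ and the polarization is circular, the stress tensor of the condensate is diagonal, with $T^x{}_x=T^y{}_y$. From~\eqref{source},
\[
2r^2T^r{}_r=\epsilon^2\sigma P,\qquad r^2(T^r{}_r-T^t{}_t)=\epsilon^2\sigma f\varphi'^2 .
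\]
The only source of the gauge field is the magnetization $M_{xy}=\epsilon^2q\gamma\varphi^2\sigma$.

By linearity and isotropy it is enough to treat one harmonic $\cos kx$ of $\sigma$. We use the Regge--Wheeler form
\begin{equation}\label{ansatz}
N^2=H^{-2}=f+\epsilon^2u\cos kx,\quad R=r(1+\epsilon^2w\cos kx),\quad A_y=Bx+\epsilon^2\frac{Bb}k\sin kx,
\end{equation}
with $u,w,b$ functions of $r$, and define
\[
\kappa=k^2,\qquad c=b-2w,\qquad j=\beta fb'/\kappa,\qquad\eta=-2r^2w' .
\]
Here $c$ is the relative change of $\mathcal B$. The difference of the $tt$ and $rr$ Einstein equations, the $rx$ Einstein equation, the Maxwell equation and the definition of $c$ give, in this order,
\begin{equation}\label{system}
\eta'=\frac{\kappa u}{f^2}+\varphi'^2,\qquad u'=\frac{f\eta+j}{r^2},\qquad j'=\frac{\beta c-\zeta\varphi^2}{r^2},\qquad c'=\frac{\kappa j}{\beta f}+\frac\eta{r^2}.
\end{equation}
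The $rr$ equation is
\begin{equation}\label{rr}
\mathcal C\equiv(ru)'+(r^2f)'w'-\kappa\Big(w+\frac u{2f}\Big)+\frac{\beta c}{2r^2}-\frac P2=0 .
\end{equation}
The difference of the $xx$ and $yy$ equations holds because $NH=1$, and their sum follows from the Bianchi identity.

By~\eqref{system}, the first two terms of $\mathcal C$ equal $u+j/r-f'\eta/2$. Differentiating, we find
\[
\mathcal C'=\frac\eta2\Big(\frac{2f}{r^2}+\frac\beta{r^4}-f''\Big)-\frac12\Big(P'+f'\varphi'^2+\frac{2\zeta\varphi^2}{r^3}\Big)=0 .
\]
So~\eqref{rr} only needs to be imposed at infinity. The boundary conditions are then
\begin{equation}\label{bc}
u=O(f^2),\quad j=O(f)\quad(r\to1),\qquad\quad w,\ c,\ u-r\eta\to0\quad(r\to\infty).
\end{equation}
Those at the horizon keep it regular at fixed temperature. At infinity they give $u=\eta_\infty r+o(1)$ and $w=\eta_\infty/2r+O(r^{-3})$. These terms are removed by a shift of $r$, so the boundary metric and the applied field are unchanged. For the harmonic $k=0$ we use~\eqref{system} with $\kappa=0$ and regard $j$ as an auxiliary function. This gives $b=0$, as required at fixed flux, and solves the homogeneous equations.

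\subsection{Free energy}

Expand the Euclidean action in $\epsilon$. The $O(\epsilon^3)$ correction to $\rho_\mu$ drops out at fourth order because~\eqref{LLL} is a zero mode. The fields~\eqref{ansatz} enter through a quadratic form and through their linear coupling to~\eqref{source}, and on shell the sum is one half of the linear coupling. The shift of $r$ just mentioned does not affect this coupling, since it produces only a surface term proportional to $P(\infty)=0$. The free energy density relative to the normal phase is therefore
\begin{equation}\label{free}
\Delta\mathcal F=e\,\epsilon^2+\frac12\Gamma\epsilon^4+\dots,\qquad
\Gamma=\sum_{\bf k}|\sigma_{\bf k}|^2\big[\lambda I+K(k^2)\big],
\end{equation}
where $e$ is a positive multiple of $T-T_c$ and
\begin{equation}\label{Kdef}
K(\kappa)=\int\Big(\varphi'^2u-\frac{\zeta\varphi^2c}{r^2}\Big).
\end{equation}
The branch has $\epsilon^2=-e/\Gamma$, which is also the solvability condition of the vector equation at third order. Its free energy is $\Delta\mathcal F=-e^2/2\Gamma$. If $\Gamma>0$ the condensate grows continuously below $T_c$. If $\Gamma<0$ the branch is \emph{subcritical}: it exists above $T_c$ and costs free energy.

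For a Bravais lattice with one flux quantum per cell one has the standard formula $|\sigma_{\bf k}|^2=e^{-k^2/2qB}$ on the reciprocal lattice. Writing ${\bf k}=\sqrt{2\pi qB}\,p$, with $p$ in a lattice $\Lambda$ of unit cell area, we get
\begin{equation}\label{Glat}
\Gamma(\Lambda)=\sum_{p\in\Lambda}\big[\lambda I+K(2\pi qB|p|^2)\big]e^{-\pi|p|^2}.
\end{equation}
We put $\theta_\alpha(\Lambda)=\sum_pe^{-\pi\alpha|p|^2}$ and denote the triangular lattice by $\triangle$. Its Abrikosov ratio is $\theta_1(\triangle)\simeq1.16$.

\subsection{Solving for the response}

Let $\kappa>0$ and write $\eta=\eta_\infty+Y-S$, with $Y(\infty)=0$. The first and third equations in~\eqref{system} give $u=f^2Y'/\kappa$ and $c=(r^2j'+\zeta\varphi^2)/\beta$. On pairs $X=(Y,j)$ with $Y(\infty)=j(1)=0$, define the quadratic forms
\begin{equation}\label{forms}
Q^0_\kappa[X]=\int\Big(\frac{f^2Y'^2}\kappa+\frac{\kappa j^2}{\beta f}+\frac{fY^2}{r^2}+\frac{r^2j'^2}\beta\Big),\qquad Q_\kappa[X]=Q_\kappa^0[X]+2\int\frac{Yj}{r^2}
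\end{equation}
and the linear functionals
\begin{equation}
v(X)=\int\frac{fY+j}{r^2},\qquad s(X)=\int\Big[\Big(\frac{\zeta\varphi^2}\beta-C\Big)j'-\frac{fSY}{r^2}\Big].
\end{equation}
Both functionals are bounded in the Hilbert norm given by $Q^0_\kappa$. For $v$ this follows from $Y(r)^2\le\int f^2Y'^2\int_r^\infty f^{-2}dr$ and $\int j/r^2=\int j'/r$. Using $\int Sj/r^2=\int Cj'$, the other two equations in~\eqref{system}, together with $c(\infty)=0$, become
\begin{equation}\label{weak}
Q_\kappa(X,\cdot)+\eta_\infty v+s=0 .
\end{equation}
Since $\int_1^rfr^{-2}dr=r-\ell+o(1)$, the last condition in~\eqref{bc} is
\begin{equation}\label{weak2}
v(X)=n+\ell\,\eta_\infty .
\end{equation}

The key point is that $Q_\kappa$ is positive for all $\kappa$ and all temperatures. Put $Z=fY$. An integration by parts gives
\[
\int f^2Y'^2=\int\Big(Z'^2+\frac{f''}fZ^2\Big)
\]
when $Y'$ has compact support, and such $Y$ are dense. By~\eqref{fprop} and Hardy's inequality, $f''\ge\beta/r^4$ and $\int Z'^2\ge\frac14\int Z^2/(r-1)^2\ge\frac32\int Z^2/(r^4f)$. Hence
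\begin{equation}
\int f^2Y'^2\ge\Big(\beta+\frac32\Big)\int\frac{fY^2}{r^4}.
\end{equation}
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{cross}
2\int\frac{|Yj|}{r^2}\le\vartheta\int\Big(\frac{f^2Y'^2}\kappa+\frac{\kappa j^2}{\beta f}\Big),\qquad\vartheta^2=\frac\beta{\beta+3/2}<\frac89 .
\end{equation}
Thus $Q_\kappa$ is coercive, and
\begin{equation}\label{Qlow}
Q_\kappa[X]\ge\int\Big(\frac{fY^2}{r^2}+\frac{r^2j'^2}\beta\Big).
\end{equation}

Let $\langle v,s\rangle=v(Q_\kappa^{-1}s)$ denote the dual inner product. Equations~\eqref{weak} and~\eqref{weak2} have exactly one solution,
\begin{equation}
X=-Q_\kappa^{-1}(s+\eta_\infty v),\qquad\eta_\infty=-\frac{n+\langle v,s\rangle}{\ell+\langle v,v\rangle}.
\end{equation}
It obeys the horizon conditions in~\eqref{bc}. Indeed, finiteness of the norm gives $fY,j=O(f^{1/2})$ and $\int u^2/f^2<\infty$, so $u(1)=0$ and $u=O(f^{3/2})$. Then~\eqref{system} shows that $\eta$ and $c$ are bounded, whence $j=O(f)$ and $u=O(f^2)$.

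In~\eqref{Kdef} we use $\int\varphi'^2u=\int Su'$ and substitute for $u'$ and $c$. This gives $K=-I-G+\eta_\infty n-s(X)$, that is,
\begin{equation}\label{Kformula}
K(\kappa)=-I-G+\langle s,s\rangle-\frac{(n+\langle v,s\rangle)^2}{\ell+\langle v,v\rangle}.
\end{equation}
At $\kappa=0$ one has $Y=0$. The same steps apply with $Q_0=\int r^2j'^2/\beta$, and~\eqref{Kformula} holds with $\langle s,s\rangle=J$.

\section{Phase diagram}\label{sec:phase}

\subsection{Order of the transition at vanishing charge density}

From~\eqref{Qlow} we have $\langle s,s\rangle\le G+J$. The Cauchy--Schwarz inequality gives
\[
(n+\langle v,s\rangle)^2\le(n^2/\ell+\langle s,s\rangle)(\ell+\langle v,v\rangle).
\]
Inserting these in~\eqref{Kformula}, we obtain bounds that do not depend on the wave number:
\begin{equation}\label{bounds}
-G-\frac{n^2}\ell\le K(\kappa)+I\le J,\qquad\qquad K(0)+I\le J-G .
\end{equation}

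It remains to compare the numbers~\eqref{numbers}. Integrate~\eqref{P} from $r$ to infinity and use $\varphi'^2=-S'$. The result is
\begin{equation}\label{virial}
(fS)'+\int_r^\infty f''S\,dr+2\zeta\int_r^\infty\frac{\varphi^2}{r^3}dr=\Big(\frac\zeta{r^2}-m^2\Big)\varphi^2 .
\end{equation}
By the last property in~\eqref{fprop}, the second term is at least $\beta C/2\ge\beta C/2r^2$. We multiply~\eqref{virial} by $C$ and integrate. Since $\int(fS)'C=G$ and $m^2\ge0$,
\begin{equation}\label{key}
G\le\int\frac{C(\zeta\varphi^2-\beta C/2)}{r^2}=\frac{I-J}2 .
\end{equation}
In particular $G\le I/2$. Multiplying~\eqref{virial} by $1/r$ instead gives $n\le\zeta\int\varphi^2(1-2\ln r)/r^3$. Therefore
\begin{equation}\label{nbound}
n^2\le\beta I\int_1^{\sqrt e}\frac{(1-2\ln r)^2}{r^4}dr<\frac{\beta I}6,\qquad\frac{n^2}\ell<\frac{4\beta}{36+\beta}I<I .
\end{equation}
Combining~\eqref{bounds}, \eqref{key} and~\eqref{nbound}, we arrive at
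\begin{equation}\label{result}
\boxed{\ -\tfrac52I<K(\kappa)\le-2G<0\qquad\text{for all }\kappa\ge0 .\ }
\end{equation}

This proves~\eqref{main}. By~\eqref{free}, every periodic lowest Landau level state, with any number of vortices per cell, has a threshold
\begin{equation}
\lambda_c=-\frac{\sum|\sigma_{\bf k}|^2K(k^2)}{I\sum|\sigma_{\bf k}|^2},\qquad0<\lambda_c<\frac52 .
\end{equation}
The onset is subcritical for $\lambda<\lambda_c$ and continuous for $\lambda>\lambda_c$. In particular, \emph{at vanishing charge density all these lattices are subcritical in the model of ref.~\cite{CHLL}, for any strength of the back reaction.} The linear instability does not mark a second order transition.

In the probe limit of that model one can go beyond the amplitude expansion. Take any regular, static, periodic, source free solution with $A_t=\rho_t=0$, and write $A=Bx\,dy+a$. The flux of $da$ through each cell vanishes, so
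\[
\Delta\mathcal F=\tfrac12\|da\|^2+E_A[\rho],
\]
where the first term is the Maxwell energy of $a$ and $E_A$ is quadratic in $\rho_\mu$. Contracting the vector equation with $\rho_\mu^\dagger$ gives $E_A[\rho]=0$. Hence $\Delta\mathcal F\ge0$ at any amplitude, and such a branch cannot turn around and become favored.

\subsection{The SU(2) theory at strong back reaction}\label{sec:su2}

In flat space $\lambda\ge1$ is the condition for the energy to be bounded below~\cite{RW}. We now show that with gravity it does not guarantee a continuous onset. For $\lambda=1$, eqs.~\eqref{Glat} and~\eqref{bounds} give
\begin{equation}
\Gamma(\Lambda)\le\theta_1(\Lambda)\,J-G .
\end{equation}
As $2\sqrt3\,q\gamma$ decreases to $\zeta_*$, the critical brane becomes extremal. In appendix~\ref{app:throat} we prove that, for $m=0$,
\begin{equation}\label{ratio}
\limsup_{\beta\to12}\frac JG\le\frac4{11}.
\end{equation}
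Every lattice with $\theta_1<11/4$, including the triangular one, is therefore subcritical close enough to extremality.

In section~\ref{sec:shape} we will find $\Gamma(\triangle)>0$ for large $q$. Since $\Gamma(\triangle)$ is continuous in $q$, it changes sign at a finite coupling. The SU(2) theory in $AdS_4$ thus has a tricritical coupling on its triangular branch, the counterpart of the one located numerically in $AdS_5$ in ref.~\cite{Strydom}.

\subsection{Order of the transition at finite charge density}\label{sec:density}

Here we return to the probe limit of ref.~\cite{CHLL}, with $f=r^2-1/r$, and work at fixed chemical potential. The background has $A_t=\phi=\mu(1-1/r)$, and $m^2$ in~\eqref{radial} is replaced by $m^2-q^2\phi^2/f$. By the variational principle, the onset is a continuous curve joining a point with $\mu=0$, $B>0$ to a point with $B=0$, $\mu>0$.

Without the metric perturbation, the last two equations in~\eqref{system} are solved by
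\begin{equation}\label{cprobe}
c=\frac\kappa{L+\kappa}\,\frac{\zeta\varphi^2}\beta,\qquad L=-r^2\partial_rf\partial_r .
\end{equation}
The operator $L$ acts in $L^2(dr/r^2)$ on functions that are regular at the horizon and vanish at infinity. Since $f\ge(r-1)^2$, Hardy's inequality gives $L\ge1/4$. Let $\nu$ be the spectral measure of $\varphi^2$ for $L$, normalized to one.

The condensate now also sources $\delta A_t=\epsilon^2\chi\cos kx$, with
\[
(L_E+\kappa)\chi=-2q^2\phi\varphi^2,\qquad L_E=-f\partial_rr^2\partial_r .
\]
This operator acts in $L^2(dr/f)$ with $\chi(1)=\chi(\infty)=0$. One has $L_E\ge1$, because $\chi^2\le(1-1/r)\int r^2\chi'^2$ and $f\ge r(r-1)$. The field $\chi$ adds $-2q^2\int\phi\varphi^2\chi/f$ to~\eqref{Kdef}. If $\nu_E$ is the spectral measure of $2q^2\phi\varphi^2$ for $L_E$, the kernel is
\begin{equation}\label{Kdensity}
K(\kappa)=-I\int_{1/4}^\infty\frac{\kappa\,d\nu(\omega)}{\kappa+\omega}+\int_1^\infty\frac{d\nu_E(\omega)}{\kappa+\omega}.
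\end{equation}
Magnetic exchange is attractive, while electric exchange is repulsive.

Now set $\lambda=0$. As $\mu\to0$ the second term vanishes uniformly in $\kappa$, so $\Gamma(\Lambda)<0$ for any given lattice once $\mu$ is small. As $B\to0$, on the other hand, $K(0)$ tends to a positive constant. For ${\rm Re}\,\kappa\ge0$ we also have
\begin{equation}\label{lip}
|K(\kappa)-K(0)|\le\big[4I+\nu_E(\mathbb R)\big]\,|\kappa| .
\end{equation}
Hence $\Gamma(\triangle)=K(0)\theta_1(\triangle)+O(qB)>0$. The triangular lattice of the original model appears continuously in a weak field and subcritically at small chemical potential. The order changes in between.

\section{Shape of the vortex lattice}\label{sec:shape}

Let $\delta_\alpha=\theta_\alpha(\Lambda)-\theta_\alpha(\triangle)$. Montgomery's theorem~\cite{Montgomery} states that $\delta_\alpha>0$ for all $\alpha>0$ unless $\Lambda$ is triangular. As used in ref.~\cite{Strydom}, this settles the problem when the kernel is a positive superposition of Gaussians in $k$. The back-reacted kernel need not have that form, so we use a version of the theorem that is stable under perturbations.

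Let $\Sigma$ be the sector $|\arg z|<1/4$. In appendix~\ref{app:theta} we show that there are absolute constants $0<c_1\le1/2$ and $c_0$ such that
\begin{equation}\label{thetaA}
\delta_\alpha\ge c_1\delta_1\qquad(1\le\alpha\le2),
\end{equation}
and such that, if $h$ is holomorphic in $\Sigma$ and $|h(z)|\le h_0(1+|z|)$,
\begin{equation}\label{thetaB}
|\Theta_h(\Lambda)-\Theta_h(\triangle)|\le c_0h_0\,\delta_1,\qquad\Theta_h(\Lambda)=\sum_{p\ne0}h(|p|^2)e^{-\pi|p|^2}.
\end{equation}

Consider first vanishing charge density, with back reaction. We extend the forms~\eqref{forms} bilinearly to complex $X$ and to $\kappa\in\Sigma$, and measure norms with $Q^0_{|\kappa|}$. Since $\cos\frac14-\sqrt{8/9}>\frac1{40}$, eq.~\eqref{cross} gives
\[
{\rm Re}\,Q_\kappa(X,\bar X)\ge\|X\|^2/40,\qquad\|Q_\kappa\|\le2,\qquad\|Q_\kappa-Q^0_\kappa\|\le\vartheta\le B .
\]
By the Lax--Milgram lemma, $Q_\kappa$ and $Q^0_\kappa$ have inverses of norm at most $40$, holomorphic in $\kappa$. Moreover ${\rm Re}\langle v,v\rangle\ge\|v\|^2/160$. Thus~\eqref{Kformula} is holomorphic in $\Sigma$.

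In the following estimates all implied constants are absolute, because $\beta<12$. The bound $L\ge1/4$ holds on the back-reacted brane as well, and it gives $\int C^2/r^2\le4\int fC'^2\le4G$. Then~\eqref{key} implies $G\le(\beta I)^{1/2}(4G)^{1/2}$, or $G\le4\beta I$. With $s_0(X)=\int\zeta\varphi^2j'/\beta$ we obtain
\[
\|s_0\|^2\le I,\qquad\|s-s_0\|^2\le G+\beta\int\frac{C^2}{r^2}=O(B^2)\,I .
\]
The form $Q^0_\kappa$ does not mix $Y$ and $j$, and the $j$ part of $v$ has squared norm at most $\beta/3$. It follows that
\[
\langle s,s\rangle=s_0\big((Q^0_\kappa)^{-1}s_0\big)+O(B)\,I,\qquad\langle v,s\rangle=O(B)(1+\|v\|)\sqrt I .
\]
Together with~\eqref{nbound}, this shows that the last term of~\eqref{Kformula} is $O(B^2)I$. The problem defined by $Q^0_\kappa$ and $s_0$ is the one solved by~\eqref{cprobe}, now with the back-reacted $f$. Therefore
\begin{equation}\label{approx}
K(\kappa)+I=I\int_{1/4}^\infty\frac{\omega\,d\nu(\omega)}{\omega+\kappa}+O(B)\,I,
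\end{equation}
uniformly in $\Sigma$. The same estimate holds at $\kappa=0$.

We insert~\eqref{approx} in~\eqref{Glat} and write $\omega/(\omega+\kappa)=\int_0^\infty\omega e^{-(\omega+\kappa)t}dt$. By~\eqref{thetaB}, there is an absolute constant $c_2$ with
\[
\frac{\Gamma(\Lambda)-\Gamma(\triangle)}I\ge(\lambda-1-c_2B)\,\delta_1+\int_{1/4}^\infty d\nu(\omega)\int_0^\infty\omega e^{-\omega t}\,\delta_{1+2qBt}\,dt .
\]
Keeping only $t\le1/2qB$ and using~\eqref{thetaA}, the last term is at least $c_1(1-e^{-1/8qB})\delta_1$. We conclude that \emph{the triangular lattice is the unique minimum of $\Gamma$ among Bravais lattices whenever}
\begin{equation}\label{criterion}
\boxed{\ \lambda>1-c_1\big(1-e^{-1/(8qB)}\big)+c_2B .\ }
\end{equation}
If $c_2$ is chosen large enough to bound the error in~\eqref{approx} as well, the same condition gives $\Gamma(\triangle)/I\ge1+\theta_1(\triangle)(\lambda-1-c_2B)>0$. The onset is then continuous, and the triangular lattice has the lowest free energy among these lattices.

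There are two consequences. Since $B<2\sqrt3$, the condition $\lambda\ge1+2\sqrt3\,c_2$ suffices for \emph{all} $m^2$, $q$ and $\gamma$, arbitrarily close to extremality. Since $qB\le\zeta_0(0)/\gamma$, condition~\eqref{criterion} also holds for every $\lambda\ge1$ once $q$ exceeds a finite value depending only on $m^2$ and $\gamma$. This includes the SU(2) theory.

Finally, consider the original model at finite density. By~\eqref{lip}, we can apply~\eqref{thetaB} to $h(z)=K(2\pi qBz)-K(0)$ with $h_0=O(qB)$. This gives
\[
\Gamma(\Lambda)-\Gamma(\triangle)\ge[K(0)-O(qB)]\,\delta_1 .
\]
In a weak field the triangular lattice is therefore the best of all the lattices constructed in ref.~\cite{CHLL}.

\section{Conclusion and discussion}\label{sec:concl}

We have carried the magnetically induced vector condensate beyond both the linear and the probe approximations. The response of the metric and the gauge field reduces to a positive quadratic form. Together with the conservation law~\eqref{P}, this fixes the sign and bounds the size of the vortex interaction without solving for the radial profile.

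At vanishing charge density the original model has no continuous transition to a lowest Landau level lattice, and gravity never changes this. A continuous onset needs a repulsion, which can come from a charge density or from a quartic coupling. The value $\lambda=5/2$ is always enough. The Yang--Mills value $\lambda=1$ is enough for weak gravity, but for $m=0$ it fails near extremality.

Some limitations should be kept in mind. We have not proved convergence of the amplitude expansion, and the finite density results are restricted to the probe limit. The comparison of shapes covers lattices with one flux quantum per cell, and we have not evaluated $c_1$ and $c_2$. When $\Gamma<0$, the expansion does not tell us which state the system reaches. For the SU(2) theory near extremality this is an interesting problem for a fully nonlinear study.

\appendix

\section{Threshold of the instability}\label{app:onset}

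Put $z=1/r$ and $\Pi=1+2z+3z^2$. At $\beta=12$ the quotient~\eqref{rayleigh} is
\[
\int_0^1\Big[(1-z)^2\Pi\,\varphi_z^2+\frac{m^2\varphi^2}{z^2}\Big]dz\Big/\int_0^1\varphi^2dz .
\]
Trial functions concentrated near $z=1$ which saturate Hardy's inequality give $\zeta_*\le m^2+3/2$. This is the $AdS_2$ Breitenlohner--Freedman value, used for the SU(2) theory in ref.~\cite{Wong}.

For lower bounds, let $W(z)$ be such that $W\varphi^2$ vanishes at both ends. Completing a square gives
\[
\int_0^1(1-z)^2\Pi\,\varphi_z^2\,dz\ge\int_0^1V\varphi^2dz,\qquad V=-W_z-\frac{W^2}{(1-z)^2\Pi}.
\]
The choice $W=(1-z^2)/z$ has $V=1+2/\Pi\ge4/3$. The choice $W=(1-z)(4-z)$ has
\[
V+\frac34\,\frac{1-z^2}{z^2}-\frac32=\frac{(1-z)(3+9z-35z^2+11z^3+24z^4)}{4z^2\Pi}\ge0,
\]
since $(3+24z^4)+(9z+11z^3)\ge2(\sqrt{72}+\sqrt{99})z^2\ge35z^2$. This proves~\eqref{zetastar}. Some restriction on the mass is needed for the equality, since ref.~\cite{Strydom} finds numerically a bound state below the $AdS_2$ value at $m=0$.

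For the other modes we adapt the Landau level argument given for $m=0$, $\gamma=1$ in ref.~\cite{Strydom}. Let $\rho_\pm$ be the circular components of $\rho_i$, $i=x,y$. The static energy density is
\[
f|\rho_{ri}|^2+m^2\big(|\rho_i|^2+r^2f|\rho_r|^2\big)+r^{-2}\big[|\rho_{xy}|^2-q\gamma B(|\rho_+|^2-|\rho_-|^2)\big].
\]
The lowest level of $\rho_+$ decouples. The remaining modes form sectors $l\ge0$, in which $\rho_\pm$ has amplitude $a_\pm$ in level $l\pm1$, with $a_-=0$ for $l=0$. At $\gamma=1$ the bracket averages to
\[
qB\big(|\sqrt{l+1}\,a_++\sqrt l\,a_-|^2-|a_+|^2+|a_-|^2\big)=qB\,|\sqrt l\,a_++\sqrt{l+1}\,a_-|^2\ge0 .
\]
It is also nonnegative at $\gamma=0$, and hence for all $\gamma\le1$. For $\gamma>1$ the deficit is at most $(\gamma-1)qB|\rho_i|^2$. These sectors thus have nonnegative energy when $(\gamma-1)qB\le m^2$.

\section{The near extremal limit}\label{app:throat}

We prove~\eqref{ratio}. Let $m=0$, $\varphi(1)=1$, $\xi=r-1$ and $f_1=3-\beta/4$. Then
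\[
r^2f=\xi(f_1+6\xi+4\xi^2+\xi^3),\qquad\tfrac16\xi(f_1+6\xi)\le f\le\xi(f_1+6\xi).
\]

We first need bounds that are uniform as $f_1\to0$. The function $W=-f\varphi'/\varphi$ obeys $W'=\zeta/r^2+W^2/f$ and $W(1)=0$. So $\varphi$ is decreasing, and
\[
\frac1W\ge\int_r^\infty\frac{dr}f\ge\frac1{f_1+6\xi}.
\]
This implies
\begin{equation}\label{dom}
|\varphi'|\le\frac{6\varphi}\xi,\qquad S\le\frac{3\varphi^2}\xi,\qquad C\le\int_r^\infty\xi\varphi'^2dr\le3\varphi^2 .
\end{equation}
In the other direction $W\ge\zeta\xi/r$, and one iteration gives
\[
W'\ge\frac1{r^2}\Big(\zeta+\frac{\zeta^2\xi}{f_1+6\xi}\Big).
\]
By~\eqref{zetastar}, $\zeta/6+\zeta^2/36\ge22/81>0.26$. There are thus a large constant $\xi_0$ and a small constant $\xi_1$, independent of $f_1$, such that $W/f\ge0.26/\xi$ for $\xi_0f_1\le\xi\le\xi_1$. In this range $\varphi\le(\xi_0f_1/\xi)^{0.26}$. For $\Xi\ge\xi_0$ it follows that
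\begin{equation}\label{tail}
\frac1{f_1}\int_{\xi>\Xi f_1}\frac{\varphi^4}{r^2}dr=O(\Xi^{-0.04})+O(f_1^{0.04}).
\end{equation}

Now set $\xi=f_1t$ and let $f_1\to0$. The profile and its $t$ derivative converge locally uniformly to those of the regular solution of
\[
\mathcal D\varphi=\zeta_*\varphi,\qquad\mathcal D=-\partial_t\,t(1+6t)\,\partial_t .
\]
By~\eqref{dom} and the decay of $\varphi$, the functions $C$ and $C_t$ converge too, and in the limit $C_{tt}=\varphi_t^2$. Then
\[
(\mathcal D+12)C=\zeta_*\varphi^2,
\]
because both sides have the same derivative and vanish at infinity.

In $L^2(dt)$, let $\mu_0=\|C\|^2$ and $\mu_2=\|\mathcal DC\|^2$. Let $\mu_1$ and $\mu_3$ be the values of the nonnegative form $\int_0^\infty t(1+6t)(\partial_t\,\cdot)^2dt$ on $C$ and on $\mathcal DC$. Equations~\eqref{dom} and~\eqref{tail} give $J/f_1\to\mu_2/12$, and Fatou's lemma gives $\liminf G/f_1\ge\mu_1$.

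The surface terms in the remaining integrations by parts are $O(t\varphi^4)$ and vanish. Multiplying $\mathcal D\varphi=\zeta_*\varphi$ by $\varphi^3$ gives
\[
(\varphi^2,\mathcal D\varphi^2)=\tfrac43\zeta_*\|\varphi^2\|^2\le2\|\varphi^2\|^2 .
\]
In terms of $C$ this reads
\[
\mu_3+22\mu_2+96\mu_1-288\mu_0\le0 .
\]
Hardy's inequality gives $\mu_1\ge\frac32\mu_0$. Hence $22\mu_2\le96\mu_1$, so $\mu_2/12\mu_1\le4/11$, which is~\eqref{ratio}.

\section{Two estimates for lattice sums}\label{app:theta}

We parametrize $\Lambda$ by its modulus $\tau$ and write $d$ for the hyperbolic distance from the triangular point.

Near that point, $\theta_\alpha$ and $\Theta_h$ are invariant under a rotation of order three. Their gradients therefore vanish at $d=0$, and their Hessians are multiples of the metric. The hyperbolic Laplacian acts on a function of $z=|p|^2$ as $z^2\partial_z^2+2z\partial_z$, so
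\[
\nabla^2\theta_\alpha=\sum_p\pi\alpha|p|^2\big(\pi\alpha|p|^2-2\big)e^{-\pi\alpha|p|^2}.
\]
For the triangular lattice and $\alpha\ge1$, each term with $p\ne0$ is positive, because $\pi|p|^2\ge2\pi/\sqrt3>2$. In a fixed neighborhood, $\delta_\alpha$ is thus bounded above and below by positive multiples of $d^2$, uniformly for $1\le\alpha\le2$. Cauchy's estimates in $\Sigma$ bound the second derivatives of $\Theta_h$ there by a multiple of $h_0$. This gives~\eqref{thetaA} and~\eqref{thetaB} in the neighborhood.

Outside it we use the Poisson formula $\alpha\theta_\alpha=\theta_{1/\alpha}$. It implies $\theta_\alpha\ge\theta_1/2$ for $1\le\alpha\le2$, and $\theta_1\to\infty$ at the cusp. Montgomery's theorem and compactness then show that $\delta_\alpha/\theta_1$ is bounded below by a positive constant, which gives~\eqref{thetaA}. Finally, $1+z\le e^{\pi z/2}$ for $z\ge0$, so
\[
|\Theta_h|\le h_0\,\theta_{1/2}=2h_0\,\theta_2\le2h_0\,\theta_1 .
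\]
This gives~\eqref{thetaB}.

\end{document}
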